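\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\La}{\Lambda}
\newcommand{\lra}{\leftrightarrow}

\begin{document}
\title{On the size of the largest cluster in $2D$ critical percolation:\\ a short proof via the BK inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\M_n$ be the maximal size of an open cluster in the box $[-n,n]^2$ for (near-)critical bond percolation on the square lattice, and let $\pi(n)$ be the critical one-arm probability. Van den Berg and Conijn proved that $\M_n/(n^2\pi(n))$ lies in any given interval $(a,b)\subset(0,\infty)$ with probability bounded away from $0$ as $n\to\infty$. We give a short proof of their theorem. By cutting a small piece off a spanning tree and applying the BK inequality, we show that on \emph{every} finite graph the maximal cluster size satisfies $\prob(x<\M\le x+2y)\ge \prob(\M>x)\,\prob(\M\le y)$. This reduces the theorem to two classical one-sided bounds, of which we include short proofs.
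\end{abstract}

\section{Introduction and main result}

Let each edge of $\Z^2$ be open with probability $p$, independently of the other edges (see \cite{G99} for background). Write $\La_n=[-n,n]^2\cap\Z^2$ and $\La_n(v)=v+\La_n$. Distances are measured in the maximum norm, and $\partial\La_n(v)$ is the set of vertices at distance $n$ from $v$. By a \emph{cluster of a box} we mean a connected component of the graph formed by the vertices of the box and the open edges between them. Its \emph{size} is its number of vertices, and $\M_n$ denotes the maximal size of a cluster of $\La_n$. With $\lra$ standing for connection by an open path, put
\[
 \pi_p(n)=\prob_p(O\lra\partial\La_n),\qquad \pi(n)=\pi_{1/2}(n),\qquad s(n)=n^2\pi(n).
\]

Borgs, Chayes, Kesten and Spencer \cite{BCKS99,BCKS01} showed that, for $p$ at or near $1/2$, the typical order of $\M_n$ is $s(n)$. They also showed that, for each $K>0$, the events $\{\M_n\le Ks(n)\}$ and $\{\M_n>Ks(n)\}$ both have probability bounded away from $0$ as $n\to\infty$. We call these the \emph{one-sided bounds}. Motivated by frozen percolation, van den Berg and Conijn \cite{BC12} proved the corresponding two-sided bound.

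Their statement involves the characteristic length $L(p)$. Fix $\epsilon\in(0,\frac12)$; all constants below may depend on it. Let $h_p(n)$ be the probability that an open path crosses $[0,n]^2$ from left to right with all its vertices, other than the first and the last, in the interior of the square. Then $L(\frac12)=\infty$ and
\[
 L(p)=\begin{cases}\min\{n\ge1: h_p(n)\le\epsilon\} & \text{if } p<\frac12,\\
 \min\{n\ge1: h_p(n)>1-\epsilon\} & \text{if } p>\frac12.\end{cases}
\]

\begin{theorem}[\cite{BC12}]\label{thm:main}
For all $0<a<b$ there are $\delta>0$ and $N\in\N$ such that, whenever $N\le n\le L(p)$,
\[
 \prob_p\big(a\,s(n)<\M_n<b\,s(n)\big)>\delta .
\]
\end{theorem}

The proof in \cite{BC12}, the only one we know of, builds a cluster of the required size. It glues together open circuits in many narrow annuli, conditions on the outermost circuits, and controls the volume in the annuli under this conditioning. It then steers the sum of the contributions from inside the circuits into the target interval. Later work on $\M_n$ concerns other questions: upper bounds for the probability of a short interval \cite{BC13}, large deviations \cite{Ki14}, and the scaling limit on the triangular lattice \cite{CCK19}.

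We show that no such construction is needed. On any finite graph, one-sided bounds imply two-sided bounds, by Lemma~\ref{lem:cut} below. The closest earlier result is due to Hutchcroft \cite[Section 2.1]{H21}. To prove tightness of the maximal cluster size $\M$ on a general graph, he splits a spanning tree into edge-disjoint pieces of comparable size and applies the BK inequality. This gives, for instance, $\prob(\M\ge3x)\le\prob(\M\ge x)^2$, which with the one-sided bounds would yield Theorem~\ref{thm:main} for $b>3a$. We use the same idea with two pieces of very \emph{unequal} size, and this covers all $b>a$. We have not seen this version of the inequality, or its application to Theorem~\ref{thm:main}, elsewhere.

Section~\ref{sec:ingredients} collects the standard tools that we use. Section~\ref{sec:proof} contains the proof, including that of the one-sided bounds, so that no result on cluster sizes has to be quoted.

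\section{Ingredients for the proof of Theorem \ref{thm:main}}\label{sec:ingredients}

We use two correlation inequalities (see \cite[Chapter 2]{G99}). The FKG inequality says that $\prob_p(A\cap B)\ge\prob_p(A)\prob_p(B)$ if $A$ and $B$ are both increasing or both decreasing. The BK inequality \cite{BK85} says that $\prob_p(A\circ B)\le\prob_p(A)\prob_p(B)$ if $A$ and $B$ are increasing and depend on finitely many edges. Here $A\circ B$ is the event that there are two disjoint sets of open edges, of which the first guarantees $A$ and the second guarantees $B$.

On $\Z^2$ we always assume that $L(p)\ge2$, which keeps $p$ away from $0$ and $1$. By the RSW theorem for open paths and for closed dual paths (see \cite{G99,K87,N08}), there is a $\delta_1\in(0,1)$ such that, for $1\le r\le L(p)$,
\begin{align}
 \prob_p(\La_{2r}\setminus\La_r\text{ contains an open circuit surrounding }\La_r)&\ge\delta_1,\label{eq:open}\\
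 \prob_p(\text{there is no open path from }\La_r\text{ to }\partial\La_{2r})&\ge\delta_1.\label{eq:closed}
\end{align}
The only other input is the usual estimate for the one-arm probability.

\begin{theorem}[\cite{BK85,K87}]\label{thm:arm}
There are $\alpha,C_1,C_2>0$ such that, for $1\le m\le n\le L(p)$,
\[
 C_1\Big(\frac nm\Big)^{\alpha}\le\frac{\pi_p(m)}{\pi(n)}\le C_2\Big(\frac nm\Big)^{1/2}.
\]
\end{theorem}

For $p=1/2$ the lower bound is a consequence of RSW, and the upper bound comes from the argument of \cite{BK85}; see also \cite{BCKS01}. The general case follows because $\pi_p(m)/\pi(m)$ is bounded away from $0$ and $\infty$ for $m\le L(p)$, by \cite[Theorem 1]{K87}.

A familiar computation (compare \cite{K86,BCKS99}) turns this into a second moment bound.

\begin{lemma}\label{lem:moment}
There is a $C_3>0$ such that, for $1\le m\le n\le L(p)$,
\[
 \E_p[\M_m^2]\le C_3\Big(\frac mn\Big)^3s(n)^2 .
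\]
\end{lemma}

\begin{proof}
Let $u,v\in\La_m$ be at distance $d\ge2$, and let $j=\lfloor d/2\rfloor$, so that $d/3\le j\le m$. An open path from $u$ to $v$ contains edge-disjoint paths from $u$ to $\partial\La_j(u)$ and from $v$ to $\partial\La_j(v)$. By BK and Theorem~\ref{thm:arm},
\[
 \prob_p(u\lra v)\le\pi_p(j)^2\le 3C_2^2\,n\pi(n)^2/d .
\]
There are $8d$ vertices at distance $d$ from $u$, and $d\le 2m$. Counting the $9$ vertices within distance $1$ of $u$ separately, we get
\[
 \E_p[\M_m^2]\le\sum_{u,v\in\La_m}\prob_p(u\lra v)\le(2m+1)^2\big(9+48C_2^2\,mn\pi(n)^2\big)\le C_3\,m^3n\pi(n)^2 .
\]
The last step uses $n\pi(n)^2\ge(\pi(1)/C_2)^2$, which is the case $p=1/2$, $m=1$ of Theorem~\ref{thm:arm}.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\subsection{Brief outline of the proof}

A cluster which overshoots the size $x$ by more than $2y$ contains two edge-disjoint open trees, one of size larger than $x$ and one of size larger than $y$. By BK, the conditional probability of such an overshoot, given $\M_n>x$, is therefore at most $\prob_p(\M_n>y)$. This is shown in Section~\ref{sec:cut}. If $x$ and $y$ are fixed positive multiples of $s(n)$, the one-sided bounds (Section~\ref{sec:onesided}) keep $\prob_p(\M_n>x)$ away from $0$ and $\prob_p(\M_n>y)$ away from $1$, and the theorem follows.

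\subsection{Cutting a small piece off a large cluster}\label{sec:cut}

\begin{lemma}\label{lem:cut}
Let $\M$ be the maximal size of an open cluster for independent bond percolation on a finite graph. For all real $x,y>0$,
\begin{equation}\label{eq:submult}
 \prob(\M>x+2y)\le\prob(\M>x)\,\prob(\M>y),
\end{equation}
and hence
\begin{equation}\label{eq:window}
 \prob(x<\M\le x+2y)\ge\prob(\M>x)\,\prob(\M\le y).
\end{equation}
\end{lemma}

\begin{proof}
Write $|T|$ for the number of vertices of a tree $T$. If $\M>x+2y$, there is a tree $T$ of open edges with $|T|>x+2y$. We cut it in a way that is folklore in graph theory. Choose a root, and let $T_v$ be the subtree formed by $v$ and its descendants. Among the vertices $v$ with $|T_v|>y$, take one that is farthest from the root in $T$. Then $|T_w|\le y$ for every child $w$ of $v$.

Start with the single vertex $v$ and attach the branches $T_w$ one at a time, each by its edge $vw$. Stop as soon as the resulting tree $S$ satisfies $|S|>y$; this happens at the latest when $S=T_v$. The last step, if there was any step, added at most $y$ vertices to a tree with at most $y$ vertices. So in all cases $|S|-1\le2y$.

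Now delete from $T$ the vertices of $S$ other than $v$. Only entire branches are removed, so what remains is a tree $R$. It shares no edge with $S$, and
\[
 |R|=|T|-(|S|-1)>x .
\]
The edges of $R$ guarantee $\{\M>x\}$, and those of $S$ guarantee $\{\M>y\}$. Thus
\[
 \{\M>x+2y\}\subset\{\M>x\}\circ\{\M>y\},
\]
and BK gives \eqref{eq:submult}. Subtracting both sides of \eqref{eq:submult} from $\prob(\M>x)$ gives \eqref{eq:window}.
\end{proof}

\subsection{The one-sided bounds}\label{sec:onesided}

The next lemma is known from \cite{BCKS01}. Its two events are monotone, so the usual combination of RSW and FKG on a grid of small boxes applies; for part (ii) compare \cite[Section 3.2]{Ki14}.

\begin{lemma}\label{lem:onesided}
For every $K>0$ there are $\delta_2(K)>0$ and $N(K)\in\N$ such that, whenever $N(K)\le n\le L(p)$,
\begin{enumerate}[(i)]
 \item $\prob_p(\M_n\le Ks(n))\ge\delta_2(K)$;
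 \item $\prob_p(\M_n> Ks(n))\ge\delta_2(K)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $\eta\in(0,\frac14)$, depending only on $K$, so small that
\begin{equation}\label{eq:eta}
 C_3(2\eta)^3\le K^2/2\qquad\text{and}\qquad C_1(3\eta)^{-\alpha}\ge2K .
\end{equation}
Let $1/\eta\le n\le L(p)$ and $r=\lfloor\eta n\rfloor$, so that $r\ge\eta n/2$. For $m\le n$ put $Z_m=r\Z^2\cap\La_m$. The boxes $\La_r(z)$, $z\in Z_m$, cover $\La_m$, and their number is at most $k=(4/\eta+1)^2$.

\smallskip
(i) Let $D_z$ be the event that there is no open path from $\La_r(z)$ to $\partial\La_{2r}(z)$, and that all clusters of $\La_{2r}(z)$ have size at most $Ks(n)$. The first requirement has probability at least $\delta_1$, by \eqref{eq:closed}. The second has probability at least $1/2$, since by Markov's inequality, Lemma~\ref{lem:moment} and \eqref{eq:eta},
\[
 \prob_p(\M_{2r}>Ks(n))\le C_3(2r/n)^3/K^2\le1/2 .
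\]
Suppose that $D_z$ occurs for all $z\in Z_n$. Each cluster of $\La_n$ meets $\La_r(z)$ for some such $z$, hence is contained in a cluster of $\La_{2r}(z)$, and hence has size at most $Ks(n)$. All the requirements are decreasing, so FKG gives
\[
 \prob_p(\M_n\le Ks(n))\ge(\delta_1/2)^k .
\]

(ii) Let $m=\lfloor n/2\rfloor$. Let $F$ be the event that, for every $z\in Z_m$, the annulus $\La_{2r}(z)\setminus\La_r(z)$ contains an open circuit $\gamma_z$ surrounding $\La_r(z)$. These annuli lie in $\La_n$, and $\prob_p(F)\ge\delta_1^k$ by \eqref{eq:open} and FKG.

Suppose that $F$ occurs. If $z,z'\in Z_m$ are nearest neighbours in $r\Z^2$, then $\gamma_z$ and $\gamma_{z'}$ both surround $z$. Neither surrounds the other, because $\gamma_{z'}$ leaves $\La_{2r}(z)$ and $\gamma_z$ leaves $\La_{2r}(z')$. So they intersect, and it follows that all the circuits belong to one cluster of $\La_n$. This cluster contains every $v\in\La_m$ with $v\lra\partial\La_{3r}(v)$. Indeed, $v\in\La_r(z)$ for some $z\in Z_m$, and $\La_{2r}(z)\subset\La_{3r}(v)$, so the open path from $v$ hits $\gamma_z$ from the inside. Since $F$ is increasing, FKG, Theorem~\ref{thm:arm} and \eqref{eq:eta} give
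\[
 \E_p[\M_n\mathbf 1_F]\ge\sum_{v\in\La_m}\prob_p\big(F\cap\{v\lra\partial\La_{3r}(v)\}\big)\ge n^2\pi_p(3r)\,\prob_p(F)\ge2Ks(n)\,\prob_p(F).
\]
The event $\{\M_n\le Ks(n)\}$ contributes at most $Ks(n)\prob_p(F)$ to the left-hand side. Therefore, by the Cauchy--Schwarz inequality and Lemma~\ref{lem:moment},
\[
 Ks(n)\,\prob_p(F)\le\E_p\big[\M_n\mathbf 1_{\{\M_n>Ks(n)\}}\big]\le s(n)\sqrt{C_3\,\prob_p(\M_n>Ks(n))}.
\]
So $\prob_p(\M_n>Ks(n))\ge K^2\delta_1^{2k}/C_3$.
\end{proof}

\subsection{Completion of the proof of Theorem \ref{thm:main}}

Put $c=(b-a)/3$, and let $\max\{N(a),N(c)\}\le n\le L(p)$. Apply \eqref{eq:window} to the graph $\La_n$, with $x=a\,s(n)$ and $y=c\,s(n)$. Since $x+2y<b\,s(n)$, this and Lemma~\ref{lem:onesided} give
\[
 \prob_p\big(a\,s(n)<\M_n<b\,s(n)\big)\ge\prob_p\big(\M_n>a\,s(n)\big)\,\prob_p\big(\M_n\le c\,s(n)\big)\ge\delta_2(a)\,\delta_2(c).
\]
Theorem~\ref{thm:main} follows, with $\delta=\frac12\delta_2(a)\delta_2(c)$. \qed

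\medskip\noindent
\textbf{Remark.} In \cite{BC12} the sublinear growth of $1/\pi(n)$ is what makes the volume in the narrow annuli negligible. Here planarity and the behaviour of $\pi(n)$ enter only through the one-sided bounds. By Lemma~\ref{lem:cut}, the analogue of Theorem~\ref{thm:main} holds for bond percolation on any sequence of finite graphs, with any normalisation $s(n)$, for which the analogue of Lemma~\ref{lem:onesided} holds.

\end{document}
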